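\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\newcommand{\N}{\mathbb{N}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A Short Proof that the Petersen Upho Poset\\ Is Not Multiplicable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A poset is upper homogeneous (upho) if it is isomorphic to each of its
principal filters. Matsuoka showed that the upho poset of walks in the Petersen
graph is not the left-divisibility order of a left-cancellative monoid, and so
refuted a conjecture of Fu--Peng--Zhang.

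We give a short, self-contained proof. In any such monoid, right multiplication
by one particular element of rank two must raise the rank and leave the vertex
unchanged. Associativity then yields a group of ten automorphisms of the graph
acting regularly, which is impossible because every involution fixes a vertex.
The proof uses neither the spectrum of the graph nor the structure of its
automorphism group.

The same argument also gives Matsuoka's extension to other vertex-transitive
graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

A poset $P$ is \textbf{upho (upper homogeneous)} when each principal filter
$U(a) := \{x \in P \mid x \geq a\}$ is isomorphic to $P$. The notion is due to
Stanley \cite{Sta20}. Gao, Guo, Seetharaman, and Seidel \cite{GGSS22} obtained
upho posets by ordering suitable left-cancellative monoids by left divisibility,
and posets that arise in this way are called \textbf{multiplicable}. Fu, Peng,
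and Zhang \cite{FPZ24} conjectured that every upho poset whose elements have
finite height is multiplicable.

Matsuoka \cite[Theorem~3.7]{Mat26} found a counterexample. Its elements are the
pairs $(v,n)$ such that some walk of length $n$ in the Petersen graph leads from
a base vertex $v_0$ to $v$, and they are ordered by extension of walks. In
Matsuoka's proof, left multiplication by an element first gives a separate map
on vertices for each rank. A rigidity lemma, proved with the eigenvalues of the
graph, shows that these maps agree in high ranks, and a backward induction
treats the low ranks. An idempotent in a semigroup of sets of automorphisms then
supplies a regular subgroup, which is excluded using the subgroups of order ten
in $\mathfrak{S}_5$. The same paper reports a confirmation by an SMT solver.

The purpose of this paper is to give a simpler proof by multiplying on the
\emph{right}. Let $z = (v_0,2)$. Counting the elements of an interval of length
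two shows that every compatible monoid structure satisfies
\begin{equation}\label{eq:intro}
    (u,n) * z = (u,n+2).
\end{equation}
Left and right multiplications commute, so left multiplication by a given
element acts on vertices in the same way in all even ranks. This replaces both
the rigidity lemma and the induction. The identity also shows that the elements
of even rank lying over $v_0$ are just the powers of $z$, which lets us write
down the regular subgroup directly.

The poset, the theorem, and the plan of extracting a regular group of
automorphisms from left multiplications are Matsuoka's. What we add is
\eqref{eq:intro} and its use. The element $z$ is a common multiple of the atoms,
and its role is analogous to that of Garside's fundamental braid \cite{Gar69}.
The final contradiction is a known argument. Involutions are used in this way in
Higman's work on Moore graphs (see \cite[Theorem~3.13]{Cam99}), and in the proof
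by Elder, Piggott, Stober, Thumm, and Wei{\ss}
\cite[Proposition~3.14 and Corollary~3.15]{EPSTW24} that the Petersen graph is
not a Cayley graph. We include the few lines that are needed.

\section{Preliminaries}

\subsection{Upho Posets and LCIF Monoids}

\begin{dfn}
    A monoid $(M,*,e)$ is \textbf{LCIF (left-cancellative invertible-free)} if
    $a*x = a*y$ forces $x=y$, and $x*y=e$ forces $x=y=e$. A poset $P$ is
    \textbf{multiplicable} if it carries an LCIF monoid structure such that
    \[
        x \leq y \iff y = x*t \text{ for some } t \in P.
    \]
    We call such a structure \textbf{compatible}. Its identity $e$ is the
    minimum of $P$.
\end{dfn}

For elements $x,y$ of a poset $P$, put $I(x,y) := \{p \in P \mid x<p<y\}$. We
say that $y$ \textbf{covers} $x$ if $x<y$ and $I(x,y)$ is empty.

Given a compatible structure and $a \in P$, the map $x \mapsto a*x$ is an order
isomorphism from $P$ onto $U(a)$. Indeed, its image is $U(a)$ by definition, it
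is injective by left cancellation, and $y=x*t$ is equivalent to $a*y=a*x*t$.
Since $U(a)$ is closed upwards, this map preserves covers, and
\begin{equation}\label{eq:interval}
    |I(a*x,\,a*y)| = |I(x,y)| \qquad (a,x,y \in P).
\end{equation}

\subsection{Graph Theory}

Graphs are finite and simple. We write $u \sim w$ for adjacency, and $c(u,w)$
for the number of common neighbors of $u$ and $w$. A group of permutations of
the vertices is \textbf{regular} if it is transitive and only the identity fixes
a vertex. Its order is then the number of vertices.

\begin{ex}
    The \textbf{Petersen graph} has as vertices the ten $2$-subsets of
    $\{1,\dots,5\}$, two of them being adjacent when they are disjoint. It is
    vertex-transitive. The common neighbors of $u$ and $w$ are the $2$-subsets
    of the complement of $u \cup w$, so
    \begin{equation}\label{eq:common}
        c(u,w) =
        \begin{cases}
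            3 & \text{if } u = w,\\
            0 & \text{if } u \sim w,\\
            1 & \text{otherwise.}
        \end{cases}
    \end{equation}
\end{ex}

\begin{lem}\label{lem:involution}
    Every automorphism $\tau$ of order two of the Petersen graph fixes a vertex.
\end{lem}

\begin{proof}
    Suppose that $\tau$ fixes no vertex. Then $v \sim \tau(v)$ for every $v$,
    since otherwise $\tau$ would fix the unique common neighbor of $v$ and
    $\tau(v)$. Take a vertex $v$ and a neighbor $w \neq \tau(v)$ of $v$. The
    distinct vertices $v$ and $\tau(w)$ have the two common neighbors $w$ and
    $\tau(v)$, contrary to \eqref{eq:common}.
\end{proof}

\section{Proof of Non-multiplicability}

\subsection{The Poset of Walks}

\begin{dfn}[\cite{Mat26}]
    Let $G$ be a graph with vertex set $V$, and let $v_0 \in V$. The poset
    $P = P(G,v_0)$ consists of the pairs $(v,n) \in V \times \N$ for which a walk
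    of length $n$ joins $v_0$ to $v$. We have $(v,n) \leq (w,m)$ when $n \leq m$
    and a walk of length $m-n$ joins $v$ to $w$. The \textbf{rank} of $(v,n)$ is
    $\rho(v,n) := n$.
\end{dfn}

The minimum of $P$ is $e=(v_0,0)$, and each cover raises the rank by one. If $G$
is vertex-transitive, then $P$ is upho: an automorphism $\sigma$ with
$\sigma(v_0)=u$ gives the isomorphism $(v,m) \mapsto (\sigma(v),n+m)$ from $P$
onto $U((u,n))$.

The elements strictly between $(u,n) \in P$ and $(w,n+2) \in P$ are the pairs
$(v,n+1)$ with $u \sim v \sim w$. Hence
\begin{equation}\label{eq:count}
    \bigl|I\bigl((u,n),(w,n+2)\bigr)\bigr| = c(u,w).
\end{equation}

For the Petersen graph, $(v,m) \in P$ for every vertex $v$ and every even
$m \geq 4$. Indeed, at most six vertices are adjacent to $v_0$ or to $v$, and by
\eqref{eq:common} any other vertex is joined to both by walks of length two.
This settles $m=4$, and backtracking along an edge adds two to the length.

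\subsection{The Main Theorem}

\begin{thm}[Matsuoka]\label{thm:main}
    If $G$ is the Petersen graph, then $P = P(G,v_0)$ is not multiplicable.
\end{thm}

\begin{proof}
Suppose that $*$ is a compatible structure. Left multiplication by $a$ sends $e$
to $a$ and preserves covers, so $\rho(a*x) = \rho(a)+\rho(x)$. Put
$z := (v_0,2)$.

\medskip\noindent
\textbf{Step 1: Right multiplication by $z$.}
Let $a=(u,n) \in P$, and write $a*z=(w,n+2)$. By \eqref{eq:interval} and
\eqref{eq:count},
\[
    c(u,w) = |I(a,\,a*z)| = |I(e,z)| = 3,
\]
so $w=u$. Thus
\begin{equation}\label{eq:shift}
    (u,n)*z = (u,n+2), \qquad \text{and in particular} \quad z^k = (v_0,2k).
\end{equation}

\medskip\noindent
\textbf{Step 2: Elements of even rank act on $G$.}
For $a=(u,n) \in P$ with $n$ even, define $\phi_a \colon V \to V$ by
$a*(v,4) = (\phi_a(v),n+4)$. Multiplying on the right by powers of $z$ gives
\begin{equation}\label{eq:action}
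    a*(v,m) = (\phi_a(v),n+m) \qquad \text{for all even } m \geq 4.
\end{equation}
These maps have the following properties.
\begin{enumerate}
    \item[(1)] $\phi_e=\id$ and $\phi_{a*b} = \phi_a \circ \phi_b$, by
    \eqref{eq:action} and associativity.
    \item[(2)] $\phi_a(v_0)=u$, because $a*(v_0,4) = a*z^2 = (u,n+4)$.
    \item[(3)] $c(\phi_a(v),\phi_a(w)) = c(v,w)$, by \eqref{eq:interval} and
    \eqref{eq:count} applied to $(v,4)$ and $(w,6)$.
\end{enumerate}
By \eqref{eq:common}, the function $c$ detects both equality and adjacency, so
(3) shows that $\phi_a \in \Aut(G)$.

\medskip\noindent
\textbf{Step 3: A regular subgroup.}
Choose $d \geq 2$ with $\phi_z^d=\id$, and let
\[
    H := \{\phi_a \mid a \in P,\ 2d \text{ divides } \rho(a)\}.
\]
By (1), $H$ is a submonoid of the finite group $\Aut(G)$, hence a subgroup. It
is transitive by (2), since $(u,2d) \in P$ for every $u$. If $a$ has rank $2dk$
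and $\phi_a$ fixes $v_0$, then (2) and \eqref{eq:shift} give
$a=(v_0,2dk)=z^{dk}$, so $\phi_a=\id$. Therefore $H$ is regular.

Having order ten, $H$ contains an element of order two. By regularity this
element fixes no vertex, which contradicts Lemma~\ref{lem:involution}.
\end{proof}

\section{Further Discussions}

\subsection{Other Vertex-Transitive Graphs}

Matsuoka \cite[Remark~3.10]{Mat26} extends Theorem~\ref{thm:main} to graphs
satisfying a spectral condition, among them the Kneser graphs $KG(2k+1,k)$ with
$k \geq 2$. The three steps above give this extension as well. We use
Sabidussi's theorem \cite{Sab58}: a connected graph is a Cayley graph if and
only if it has a regular group of automorphisms.

\begin{prop}[Matsuoka]
    Let $G$ be a connected vertex-transitive graph with adjacency matrix $A$.
    Assume that there is no real $\lambda$, zero included, for which both
    $\lambda$ and $-\lambda$ are eigenvalues of $A$. If $P(G,v_0)$ is
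    multiplicable, then $G$ is a Cayley graph.
\end{prop}

\begin{proof}
    Let $r$ be the degree of $G$. Since $A$ is invertible, $r>0$ and distinct
    vertices have distinct neighborhoods. So $c(u,w)=r$ exactly when $u=w$, and
    Step~1 holds with $r$ in place of $3$.

    As $-r$ is not an eigenvalue, the connected graph $G$ is not bipartite. Hence
    there is an even $m_0>0$ such that $(v,m) \in P(G,v_0)$ for all $v$ and all
    even $m \geq m_0$. Step~2, with $m_0$ in place of $4$, gives maps $\phi_a$
    satisfying (1)--(3). By (3), each $\phi_a$ is a permutation, and its matrix
    commutes with $A^2 = (c(u,w))_{u,w}$. Distinct eigenvalues of $A$ have
    distinct squares, so some polynomial $f$ satisfies $f(\lambda^2)=\lambda$ for
    every eigenvalue $\lambda$. Since $A$ is diagonalizable, $A=f(A^2)$, and so
    $\phi_a \in \Aut(G)$.

    The construction in Step~3, with $2d \geq m_0$, now gives a regular subgroup
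    of $\Aut(G)$, and Sabidussi's theorem applies.
\end{proof}

\subsection{Open Problems}

The spectral condition cannot be dropped: the line graph of the Petersen graph
is not a Cayley graph, yet its poset of walks is multiplicable
\cite[Theorem~4.1]{Mat26}. That graph has both $2$ and $-2$ as eigenvalues, and
the argument above breaks down in passing from $A^2$ to $A$. Matsuoka asks for a
description of all vertex-transitive graphs with a multiplicable poset of walks.
We do not settle this here, nor the question of whether every finite-type
$\N$-graded upho lattice is multiplicable \cite{HL26,Mat26}.

\end{document}
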